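\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rd}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\res}{\mathop{\rm res}}
\newenvironment{pf}{\noindent{\bf Proof}: }{\hfill$\Box$\bigskip}

\begin{document}
\title{H\'enon Words, Dispersionless Hierarchies and Twistor
Correspondences in Infinitely Many Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The known mini-twistor spaces of the dispersionless KP
hierarchy belong to its finite truncations. We attach a solution of the
whole hierarchy to every finite or infinite sequence of H\'enon maps.
Its twistor space is $\C^2$ for all truncations at once, and its
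space-times and twistor surfaces are affine spaces. Infinite sequences
give solutions that are algebraic in every finite set of times but are
not finite-component reductions. Conversely, every normalized solution
with polynomial twistor lines and separating twistor data comes from a
unique sequence. Removing the separation hypothesis would prove the
plane Jacobian conjecture. Pairs of sequences give algebraic solutions
of the dispersionless Toda hierarchy.\\
{\bf AMS Subject Classification} (2020): 37K10, 32L25, 14R10, 37F80
\end{abstract}

\section{Introduction}

The dispersionless KP and Toda hierarchies are infinite families of
commuting Lax flows in which commutators have been replaced by Poisson
brackets (see \cite{TT} for a review). Two methods produce their
solutions. One reduces the hierarchy to finitely many fields and applies
a hodograph transformation \cite{KG,Ts}. The other solves a
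Riemann-Hilbert problem for a canonical pair of functions, the twistor
data \cite{TT}.

Guha and Takasaki \cite{GT} gave the second method a geometric meaning.
They identified twistor surfaces with trajectories of the multi-time
Hamiltonian system of Gibbons and Kodama \cite{GK}. Their twistor space,
however, is an actual surface only when the times $t_n$ with $n>N$ are
switched off. For the whole hierarchy they call it virtual. Dunajski,
Mason and Tod \cite{DMT} later established a twistor correspondence for
the dispersionless KP equation, and Mo \cite{Mo} extended it to the
truncated universal Whitham hierarchy. These correspondences are local,
and the surface, with its polar divisor, changes with the truncation.

One may therefore ask for which solutions a single algebraic surface
serves for all $N$. The known examples are the solutions of string
equations found by Krichever and Dubrovin \cite{Kr1,Kr2,Du}. In those,
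some function of the Lax series is polynomial or rational in the
momentum, so they are finite-component reductions. Further explicit
twistor solutions of truncated hierarchies were obtained in
\cite{GMM,MM}.

The aim of this paper is to answer the question for polynomial twistor
lines in $\C^2$. The answer involves solutions that lie outside every
finite reduction. Call a finite or infinite sequence of polynomials
$h_n(z)$ with $h_n(0)=0$ and $\deg h_n\ge2$ a {\it word}. It describes a
composition of the H\'enon maps $(p,x)\mapsto(h_n(p)-x,\,p)$. We prove
the following.
\begin{itemize}
\item Each word defines a solution of the whole dispersionless KP
hierarchy with a global algebraic twistor correspondence. The twistor
space is $\C^2$, independently of $N$ (Theorems \ref{t:word} and
\ref{t:twistor}).
\item This solution is a finite-component reduction if and only if the
word is finite (Theorem \ref{t:rank}).
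\item Words classify the normalized solutions that have polynomial
twistor lines and separating twistor data (Theorem \ref{t:class}).
\end{itemize}
Finite words give back solutions of Krichever's type. To our knowledge,
the solutions attached to infinite words and the classification are new.

Several ideas come from the study of plane automorphisms. Words are
modelled on the normal forms of Jung \cite{Ju} and Friedland and Milnor
\cite{FM}. The limit that defines our Lax function is a formal,
non-autonomous version of the B\"ottcher function of Hubbard and
Oberste-Vorth \cite{HO}. Following weighted degrees along a path is in
the spirit of the valuative tree of Favre and Jonsson \cite{FJ}.
Combining the Abhyankar-Moh theorem with a Jacobian condition goes back
at least to Gwo\'zdziewicz \cite{Gw}.

Section 2 gives a criterion for twistor lines to be polynomial. Section
3 constructs the solutions and their twistor geometry, and Section 4
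proves the classification. Section 5 treats the dispersionless Toda
hierarchy. Section 6 contains comments and open questions.

\section{Dispersionless KP Hierarchy and Twistor Data}

\subsection{Lax formalism}

Put $\{f,g\}=f_pg_x-f_xg_p$ and $t=(t_2,t_3,\ldots)$. We also write
$t_1=x$. A solution of the dispersionless KP hierarchy is a pair
\begin{equation}\label{LM}
 \cL=p+\sum_{n\ge1}u_{n+1}p^{-n},\qquad
 \cM=\sum_{n\ge1}nt_n\cL^{n-1}+\sum_{n\ge1}v_n\cL^{-n-1},
\end{equation}
where $u_n,v_n$ are formal power series in $(x,t)$, such that
$\{\cL,\cM\}=1$ and both $\cL$ and $\cM$ satisfy
\begin{equation}\label{lax}
 \frac{\rd f}{\rd t_n}=\{\cB_n,f\},\qquad \cB_n=(\cL^n)_{\ge0}.
\end{equation}
Restriction to {\it level} $N\ge2$ means putting $t_n=0$ for $n>N$. The
coefficients then lie in $\cO_N=\C[[x,t_2,\ldots,t_N]]$.

We use the following standard facts \cite{TT}. The value $\cL_0(p,x)$ of
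$\cL$ at $t=0$ can be prescribed freely, and it determines $\cL$. The
series $\cM$ exists and is unique up to additive constants in the $v_n$.
For a given solution, the linear equations (\ref{lax}) are compatible,
so they have a unique formal solution $f$ with a given value at $t=0$.

We call a solution {\it normalized} if all $u_n$ and $v_n$ vanish at
$x=t=0$, and we consider only such solutions. Any solution can be
normalized by replacing $\cL$ with a series $\cL+O(\cL^{-1})$ with
constant coefficients. This amounts to a constant triangular change of
the times.

\subsection{Twistor data}

Let $X,Y$ be the solutions of (\ref{lax}) with $X|_{t=0}=p$ and
$Y|_{t=0}=x$. They are the functions $\bar\cL,\bar\cM$ of
\cite[Theorem 1]{GT}. They satisfy $\{X,Y\}=1$, and they are first
integrals of the multi-time Hamiltonian system
\begin{equation}\label{ham}
 \frac{dp}{dt_n}=\frac{\rd\cB_n}{\rd x},\qquad
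 \frac{dx}{dt_n}=-\frac{\rd\cB_n}{\rd p}.
\end{equation}
Their level sets are thus the twistor surfaces, and the curves
$p\mapsto(X,Y)$ at fixed $(x,t)$ are the twistor lines. Each Taylor
coefficient of $X$ and $Y$ in $(x,t)$ is a polynomial in $p$, but the
degrees are in general unbounded. We call the solution {\it polynomial}
if $X,Y\in\cO_N[p]$ at every level $N$.

Let $(F,G)$ be the inverse of the map
$(p,x)\mapsto(\lambda,\mu)=(\cL,\cM)|_{t=0}$. Then
$F,G\in\C[[\mu]]((\lambda^{-1}))$ and
\begin{equation}\label{data}
 F=\lambda+O(\lambda^{-1}),\quad F(\lambda,0)=\lambda,\quad
 G(\lambda,0)=0,\quad \{F,G\}=1,
\end{equation}
where the bracket is taken in $(\lambda,\mu)$. Solving
$G_\mu=(1+F_\mu G_\lambda)/F_\lambda$ in powers of $\mu$ shows that
(\ref{data}) implies $G=\mu+O(\lambda^{-2})$. Hence the pairs
(\ref{data}) correspond bijectively to normalized solutions. We call
them {\it twistor data}. By uniqueness for (\ref{lax}),
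\begin{equation}\label{RH}
 X=F(\cL,\cM),\qquad Y=G(\cL,\cM).
\end{equation}
The substitution makes sense because $\cM$ vanishes at $x=t=0$.

For $f=\sum_{j\ge0}a_j(\lambda)\mu^j$ with $a_j\in\C((\lambda^{-1}))$
and real $r$, put
\[
 \deg_r f=\sup_j\,(\deg a_j+jr).
\]
We say that $f$ is {\it entire} if $\deg_rf<\infty$ for all $r$. For
such $f$, only finitely many monomials have degree above a given bound.
So $\deg_rf$ is continuous and piecewise linear in $r$, and the
monomials of top degree form a polynomial $f^{[r]}$, the {\it leading
form}. We have $\deg_r\{f,g\}\le\deg_rf+\deg_rg-r-1$, and the part of
that degree is $\{f^{[r]},g^{[r]}\}$. With $z=\mu\lambda^{-r}$,
\begin{equation}\label{wr}
 \{\lambda^m\varphi(z),\lambda^\nu\psi(z)\}
 =\lambda^{m+\nu-r-1}\,(m\varphi\psi'-\nu\varphi'\psi).
\end{equation}

\begin{theorem}\label{t:entire}
At level $N$, the degrees of $X$ and $Y$ in $p$ are $\deg_{N-1}F$ and
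$\deg_{N-1}G$. Hence a solution is polynomial if and only if $F$ and $G$
are entire.
\end{theorem}

\begin{pf}
Since $\cM$ has degree $N-1$, (\ref{RH}) gives
$\deg_pX\le\deg_{N-1}F$. Conversely, suppose $\deg_pX\le d$. Put
$t_N=s$ and set $x$ and all other times to zero. Use $\lambda=\cL$ as
the variable instead of $p$, which does not change degrees. Then
$\cM=\lambda^{N-1}z$ with
\[
 z=Ns+\sum_{n\ge1}v_n(s)\lambda^{-n-N},\qquad v_n(0)=0,
\]
so $\C[[s,\lambda^{-1}]]=\C[[z,\lambda^{-1}]]$. Therefore
$F(\lambda,\lambda^{N-1}z)\in\lambda^d\,\C[[z,\lambda^{-1}]]$, which
says that $\deg_{N-1}F\le d$. The same argument applies to $Y$.
\end{pf}

An entire function can be evaluated at any element $\mu$ of the Puiseux
field $\mathbb K=\bigcup_e\C((\lambda^{-1/e}))$. We call entire twistor
data {\it separating} if $\mu\mapsto(F(\lambda,\mu),G(\lambda,\mu))$ is
injective on $\mathbb K$. In other words, $X$ and $Y$ distinguish the
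twistor points near infinity that have the same value of $\cL$.

We shall need the following inversion lemma.

\begin{lemma}\label{l:tri}
Let $m,N\ge1$ be integers and $z=\mu\lambda^{1-N}$. Let $U,V$ be entire
with
\[
 U^{[N-1]}=c\lambda^m,\qquad V^{[N-1]}=\lambda^{N-m}(\alpha z+\beta),
 \qquad c\alpha\ne0 .
\]
Then $(L,M)\mapsto(U(L,M),V(L,M))$ is a bijection from the pairs of
Laurent series $L=p+O(1)$, $M=O(p^{N-1})$ onto the pairs
\[
 cp^m+a_1p^{m-1}+a_2p^{m-2}+\cdots,\qquad
 b_0p^{N-m}+b_1p^{N-m-1}+\cdots .
\]
Each coefficient on either side is a polynomial in finitely many
coefficients on the other side. The condition $L=p+O(p^{-1})$ says that
$a_1$ equals a certain polynomial in $b_0$.
\end{lemma}

\begin{pf}
There are polynomials $\varphi_i,\psi_i$ such that
\[
 U=\lambda^m\Bigl(c+\sum_{i\ge1}\varphi_i(z)\lambda^{-i}\Bigr),\qquad
 V=\lambda^{N-m}\Bigl(\alpha z+\beta+\sum_{i\ge1}\psi_i(z)\lambda^{-i}\Bigr).
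\]
Write $L=p(1+l_1p^{-1}+\cdots)$ and $M=L^{N-1}(z_0+z_1p^{-1}+\cdots)$,
and order the unknowns as $z_0,l_1,z_1,l_2,\ldots$. Then
$a_i-cm\,l_i$ is a polynomial in the unknowns preceding $l_i$, and
$b_i-\alpha z_i$ is a polynomial in those preceding $z_i$. So the system
is triangular. Its first two equations are $b_0=\alpha z_0+\beta$ and
$a_1=cm\,l_1+\varphi_1(z_0)$, which give the last assertion.
\end{pf}

\section{H\'enon Words and Twistor Geometry}

\subsection{The solution attached to a word}

Let $(h_1,h_2,\ldots)$ be a word of length $\ell$, where
$0\le\ell\le\infty$. Put $d_n=\deg h_n$ and
\[
 D_{-1}=0,\qquad D_0=1,\qquad D_n=d_1\cdots d_n .
\]
If $\ell$ is finite, put $D_{\ell+1}=\infty$. Define polynomials in
$(p,x)$ by
\begin{equation}\label{rec}
 p_{-1}=x,\qquad p_0=p,\qquad p_n=h_n(p_{n-1})-p_{n-2}.
\end{equation}
Each pair $(p_n,p_{n-1})$ is a polynomial automorphism of $\C^2$ with
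$\{p_n,p_{n-1}\}=1$. For $n\ge0$, $p_n$ is $c_np^{D_n}$ plus terms of
lower total degree, with $c_n\neq0$. Put $\pi_n(\lambda)=p_n(\lambda,0)$.

For a finite word, set
\begin{equation}\label{fin}
 f_\ell=\pi_\ell(\lambda),\qquad
 f_{\ell-1}=\pi_{\ell-1}(\lambda)+\frac{\mu}{\pi_\ell'(\lambda)},\qquad
 f_{n-2}=h_n(f_{n-1})-f_n,
\end{equation}
and $(F,G)=(f_0,f_{-1})$. Then $f_n=p_n(F,G)$,
$f_n(\lambda,0)=\pi_n$ and $\{F,G\}=1$.

The {\it stage} of an integer $N\ge1$ is the unique $n$ with
$0\le n\le\ell$ and
\[
 D_{n-1}+D_n\le N<D_n+D_{n+1}.
\]
The next estimates do not depend on $\ell$.

\begin{lemma}\label{l:est}
Let $n$ be the stage of $N$. Then
\begin{align}
 \deg_{N-1}(f_n-\pi_n)&\le N-D_{n+1}<D_n,\label{e1}\\
 \deg_{N-1}(f_{n-1}-\pi_{n-1}-\mu/\pi_n')&<N-D_n.\label{e2}
\end{align}
\end{lemma}

\begin{pf}
Put $y_j=f_j-\pi_j$, so that $y_\ell=0$. We show by descending induction
on $j=\ell-1,\ldots,n-1$ that $y_j$ has the same leading form as
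$\mu/\pi_{j+1}'$, which has degree $N-D_{j+1}$. For $j=\ell-1$ this is
(\ref{fin}). For $n\le j\le\ell-1$ we have
\[
 y_{j-1}=h_{j+1}(\pi_j+y_j)-h_{j+1}(\pi_j)-y_{j+1}.
\]
Here $y_j$ has degree $N-D_{j+1}<D_j$. So the first two terms together
have the leading form of $h_{j+1}'(\pi_j)\,y_j$, whose degree is
$N-D_j$. The term $y_{j+1}$ has smaller degree. Since
$\pi_{j+1}'=h_{j+1}'(\pi_j)\pi_j'-\pi_{j-1}'$, the leading form of
$y_{j-1}$ is that of $\mu/\pi_j'$.
\end{pf}

Taking $N=1$ in (\ref{e1}) gives $F=\lambda+O(\lambda^{-1})$. So $(F,G)$
are twistor data. The initial Lax function is the unique root
$\cL_0=p+O(p^{-1})$ of
\begin{equation}\label{L0}
 \pi_\ell(\cL_0)=p_\ell(p,x).
\end{equation}

Now let the word be infinite, and let $\cL_0^{(\ell)}$ belong to its
first $\ell$ letters. By (\ref{rec}) and (\ref{L0}),
\[
 \pi_{\ell+1}(\cL_0^{(\ell)})-\pi_{\ell+1}(\cL_0^{(\ell+1)})
 =p_{\ell-1}-\pi_{\ell-1}(\cL_0^{(\ell)}).
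\]
Hence $\cL_0^{(\ell+1)}-\cL_0^{(\ell)}=O(p^{\,1+D_{\ell-1}-D_{\ell+1}})$,
and the limit $\cL_0=\lim\cL_0^{(\ell)}$ exists in $\C[[x]]((p^{-1}))$.
We attach to the word the normalized solution with this initial value.

The twistor data depend continuously on $\cL_0$. Indeed, $\cM|_{t=0}$ is
the $\lambda$-derivative of the generating function
$\int_0^xp(\lambda,x')\,dx'$, where $p(\lambda,x)$ inverts $\cL_0$. So
the series $f_j=p_j(F,G)$ are the coefficientwise limits of those of the
finite words. The inequalities (\ref{e1}) and (\ref{e2}) state that
certain coefficients vanish. Therefore Lemma \ref{l:est} holds for
infinite words as well.

\begin{theorem}\label{t:word}
The solution attached to any word is polynomial, and its twistor data
are separating. At level $N$,
\begin{equation}\label{deg}
 \deg_pX\le\deg_pY=\max_j\,D_j(N-D_j).
\end{equation}
\end{theorem}

\begin{pf}
Let $n$ be the stage of $N$, and take all degrees at $r=N-1$. By Lemma
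\ref{l:est}, $f_n$ has degree $D_n$ and its leading form is free of
$\mu$. Also $f_{n-1}$ has degree $N-D_n\ge D_{n-1}$ and its leading form
involves $\mu$. If $n\ge1$, it follows that
$f_{n-2}=h_n(f_{n-1})-f_n$ has degree $d_n(N-D_n)$. Each further step
$f_{j-2}=h_j(f_{j-1})-f_j$ multiplies the degree by $d_j$. Thus
$\deg_{N-1}F\le\deg_{N-1}G=D_n(N-D_n)$, and this also holds for $n=0$.
The identity
\[
 D_j(N-D_j)-D_{j-1}(N-D_{j-1})=(D_j-D_{j-1})(N-D_j-D_{j-1})
\]
shows that the maximum in (\ref{deg}) is attained at $j=n$. Theorem
\ref{t:entire} now gives (\ref{deg}) and polynomiality.

Given $\mu\ne\mu'$ in $\mathbb K$, choose $N$ such that both have degree
at most $N-1$. By (\ref{e2}),
\[
 f_{n-1}(\lambda,\mu)-f_{n-1}(\lambda,\mu')
 =(\mu-\mu')\bigl(1/\pi_n'+\mbox{terms of lower degree}\bigr)\ne0 .
\]
Since $f_{n-1}$ is a polynomial in $F$ and $G$, the data are separating.
\end{pf}

\subsection{Twistor geometry}

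Fix a word. Let $\cX_N$ be the set of pairs of series
$L=p+O(p^{-1})$, $M=O(p^{N-1})$ in $\C((p^{-1}))$ for which
\[
 \gamma(p)=\bigl(F(L,M),\,G(L,M)\bigr)
\]
is a pair of polynomials. We call these curves the {\it twistor lines of
level $N$}. The definition does not mention the times. The pair
$(L,M)=(p,0)$ gives the base line $o:p\mapsto(p,0)$.

\begin{theorem}\label{t:twistor}
Let $N\ge2$.
\begin{enumerate}
\item[(a)] The curve $\gamma$ determines $(L,M)$, and $\cX_N$ is an
affine space $\C^N$. The coefficients of $L$, $M$ and $\gamma$ are
polynomial functions on it.
\item[(b)] On $\cX_N$ one has $M=\sum_{k=1}^Nkt_kL^{k-1}+O(L^{-2})$. The
polynomial map $\tau_N=(t_1,\ldots,t_N):\cX_N\to\C^N$ is locally
invertible at $o$, and its local inverse is the solution at level $N$.
In particular, all $u_k$ and $v_k$ are algebraic functions of
$x,t_2,\ldots,t_N$.
\item[(c)] In the double fibration
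\[
 \cX_N\ \longleftarrow\ \cX_N\times\C\ \longrightarrow\ \C^2,
 \qquad \gamma\longleftarrow(\gamma,p)\longrightarrow\gamma(p),
\]
the right-hand map is a trivial algebraic bundle with fibre $\C^{N-1}$.
Wherever $\tau_N$ is locally invertible, its fibres are the trajectories
of {\rm(\ref{ham})}.
\item[(d)] $\cX_N$ is the subset $t_{N+1}=0$ of $\cX_{N+1}$, and the
double fibrations are compatible with these inclusions.
\end{enumerate}
\end{theorem}

\begin{pf}
(a) Let $n$ be the stage of $N$, and put $m=D_n$ and
$(U,V)=(f_n,f_{n-1})$. Note that $N>m$. By Lemma \ref{l:est}, this pair
satisfies the hypotheses of Lemma \ref{l:tri}. Since $(p_n,p_{n-1})$ is
an automorphism of $\C^2$, the curve $\gamma$ is polynomial exactly when
$U(L,M)$ and $V(L,M)$ are. Lemma \ref{l:tri} therefore identifies
$\cX_N$ with the set of pairs
\begin{equation}\label{UV}
 U=c_np^m+a_1(b_0)p^{m-1}+a_2p^{m-2}+\cdots+a_m,\qquad
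 V=b_0p^{N-m}+\cdots+b_{N-m}.
\end{equation}
The $N$ coefficients $a_2,\ldots,a_m,b_0,\ldots,b_{N-m}$ are free.

(b) The entire function $W=\int_0^\mu GF_\mu\,d\mu$ satisfies
$dW=G\,dF-\mu\,d\lambda$, by (\ref{data}). Substituting $(L,M)$ shows
that $\res M\,dL=\res G(L,M)\,dF(L,M)$. The right side is the residue of
a polynomial form, so it vanishes. Thus $M$, expanded in powers of $L$,
has no term $L^{-1}$.

By Theorem \ref{t:word}, the solution at level $N$ is a point of $\cX_N$
with coefficients in $\cO_N$, and it reduces to $o$ at the origin. By
(\ref{LM}), it is a formal right inverse of $\tau_N$. Hence $d\tau_N$ is
invertible at $o$, and the solution is the local inverse of a polynomial
map. It is therefore algebraic.

(c) Use $(p_n,p_{n-1})$ as coordinates on $\C^2$, so that the map is
given by (\ref{UV}). If $m\ge2$, we can replace the coordinates
$a_m,b_{N-m}$ on $\cX_N\times\C$ by the values $U,V$. This is a
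triangular automorphism. If $m=1$, we replace $p,b_{N-1}$ instead. In
both cases the map becomes a coordinate projection. Near $o$ its
components are $X$ and $Y$, which satisfy (\ref{lax}) and $\{X,Y\}=1$.
These equations are rational identities on $\cX_N\times\C$, so they hold
wherever $d\tau_N$ is invertible.

(d) This follows from the definition of $\cX_N$ and from (b).
\end{pf}

For these solutions the dictionary of \cite{GT} becomes global, and its
first entry is no longer virtual:
\begin{itemize}
\item twistor space $\longleftrightarrow$ the plane $\C^2$ with the form
$dX\wedge dY$, the same for all $N$;
\item space-time $\longleftrightarrow$ the increasing union of the
affine spaces $\cX_N$;
\item twistor lines $\longleftrightarrow$ polynomial curves, of degree
at most $N^2/4$ at level $N$;
\item twistor surfaces $\longleftrightarrow$ the fibres $\C^{N-1}$, which
consist of the twistor lines through a given point.
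\end{itemize}

\subsection{Continued fractions and finite reductions}

A solution is a {\it $k$-component reduction} if all $u_j$ are functions
of $k$ functions of $(x,t)$. In that case the matrix
$(\rd u_j/\rd t_i)$ has rank at most $k$. Put
$\sigma(p,x)=\rd_x\cL_0/\rd_p\cL_0$.

\begin{theorem}\label{t:rank}
The solution attached to a word satisfies
\begin{equation}\label{cf}
 \sigma=-\cfrac{1}{h_1'(p_0)-\cfrac{1}{h_2'(p_1)-\cfrac{1}{h_3'(p_2)-\cdots}}}\ .
\end{equation}
Different words give different solutions. At the origin, the matrix
$(\rd u_j/\rd t_i)$ has rank $D_\ell-1$ if $\ell$ is finite, and
infinite rank if $\ell=\infty$. Thus the solution is a finite-component
reduction if and only if the word is finite.
\end{theorem}

\begin{pf}
Put $A_n=\rd_pp_n$ and $C_n=\rd_xp_n$. For a finite word, (\ref{L0})
gives $\sigma=C_\ell/A_\ell$. Both sequences obey the recursion
$A_n=h_n'(p_{n-1})A_{n-1}-A_{n-2}$, with $(A_{-1},A_0)=(0,1)$ and
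$(C_{-1},C_0)=(1,0)$. So $C_n/A_n$ is the $n$-th convergent of
(\ref{cf}). The relation $\{p_{n+1},p_n\}=1$ gives
\begin{equation}\label{sum}
 \sigma-\frac{C_n}{A_n}=-\sum_{n\le j<\ell}\frac1{A_jA_{j+1}} .
\end{equation}
Both formulas pass to the limit for infinite words.

At $x=0$ the partial quotients $h_n'(\pi_{n-1}(p))$ are nonconstant
polynomials. Hence (\ref{cf}) is the continued fraction expansion of the
Laurent series $\sigma(p,0)$. That expansion is unique, so it determines
$h_1,h_2,\ldots$ in turn. It terminates exactly when $\sigma(p,0)$ is
rational, and the reduced denominator then has degree $D_\ell-1$.

Write $\sigma(p,0)=\sum_{j\ge1}\sigma_jp^{-j}$. At the origin we have
$\cL=p$ and $\cB_i=p^i$. So (\ref{lax}) gives
$\rd\cL/\rd t_i=ip^{i-1}\sigma-\rd_x\cB_i$ there. The left side is
$O(p^{-1})$ and $\rd_x\cB_i$ is a polynomial. Therefore
\[
 \frac{\rd u_{j+1}}{\rd t_i}(0)=i\,\sigma_{i+j-1}\qquad(i,j\ge1).
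\]
By Kronecker's theorem, the rank of the Hankel matrix
$(\sigma_{i+j-1})$ is the degree of the reduced denominator of
$\sigma(p,0)$ if that series is rational, and is infinite otherwise.
Finally, for a finite word $\pi_\ell(\cL)=p_\ell(X,Y)$ is a polynomial
in $p$ of degree $D_\ell$. Its coefficients determine $\cL$, so the
solution is a finite-component reduction.
\end{pf}

The minors in this proof are algebraic functions of the times. Hence,
for an infinite word, the rank is also infinite at generic points.

As an example, take $h_n(z)=z^2$ for all $n$. This is the iteration of
the H\'enon map $(p,x)\mapsto(p^2-x,p)$. Then $\pi_1=p^2$,
$\pi_2=p^4-p$, and
\[
 \sum_{j\ge1}\frac{\rd u_{j+1}}{\rd x}(0)\,p^{-j}
 =-\cfrac1{2p-\cfrac1{2p^2-\cfrac1{2(p^4-p)-\cdots}}}\ .
\]
The twistor lines of levels $N=2,\ldots,8$ have degrees
$1,2,4,6,8,12,16$.

\section{Classification of Polynomial Solutions}

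\subsection{The converse theorem}

\begin{theorem}\label{t:class}
The construction of Section 3 is a bijection from the set of finite and
infinite words onto the set of normalized polynomial solutions with
separating twistor data.
\end{theorem}

We use the theorem of Abhyankar and Moh \cite{AM} and Suzuki \cite{Su}
in the following form. If $\varphi,\psi$ are nonconstant polynomials and
$(\varphi,\psi):\C\to\C^2$ is an injective immersion, then one of
$\deg\varphi$ and $\deg\psi$ divides the other. The next lemma transfers
it to leading forms.

\begin{lemma}\label{l:AM}
Let $(F,G)$ be entire and separating, and let $(U,V)$ be its image under
a polynomial automorphism of $\C^2$. Let $\rho$ be rational and
$z=\mu\lambda^{-\rho}$. Suppose that $U^{[\rho]}=\lambda^m\varphi(z)$
and $V^{[\rho]}=\lambda^\nu\psi(z)$, where $\varphi,\psi$ are
nonconstant and
\begin{equation}\label{ode}
 m\varphi\psi'-\nu\varphi'\psi=1 .
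\end{equation}
Then one of $\deg\varphi$ and $\deg\psi$ divides the other.
\end{lemma}

\begin{pf}
By (\ref{ode}), $(\varphi,\psi)$ is an immersion. It is also birational
onto its image. Otherwise L\"uroth's theorem would give
$\varphi,\psi\in\C[\chi]$ for a polynomial $\chi$ of degree at least 2,
and $\chi'$ would divide the left side of (\ref{ode}).

It remains to prove injectivity. Suppose that $z_1\ne z_2$ have the same
image. By birationality, $(z_1,z_2)$ is an isolated common zero of
$\varphi(z)-\varphi(z')$ and $\psi(z)-\psi(z')$. Let $e$ be a
denominator of $\rho$, and put $\varepsilon=\lambda^{-1/e}$. The series
\[
 \Phi(z)=\lambda^{-m}U(\lambda,\lambda^\rho z),\qquad
 \Psi(z)=\lambda^{-\nu}V(\lambda,\lambda^\rho z)
\]
lie in $\C[z][[\varepsilon]]$ and reduce to $\varphi,\psi$ at
$\varepsilon=0$. The local ring
\[
 \C[[\varepsilon,z-z_1,z'-z_2]]\big/
 \bigl(\Phi(z)-\Phi(z'),\,\Psi(z)-\Psi(z')\bigr)
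\]
has dimension at least one, and its quotient by $\varepsilon$ has
dimension zero. So it has a one-dimensional component on which
$\varepsilon\neq0$. Normalizing this component gives Puiseux series
$z,z'$ with constant terms $z_1,z_2$ such that $\Phi(z)=\Phi(z')$ and
$\Psi(z)=\Psi(z')$. Then $\lambda^\rho z\ne\lambda^\rho z'$ have the
same image under $(F,G)$, a contradiction.
\end{pf}

\noindent{\bf Proof of Theorem \ref{t:class}}: By Theorems \ref{t:word}
and \ref{t:rank}, only surjectivity remains. Let $(F,G)$ be entire,
separating twistor data. We recover the word letter by letter.

{\it Admissible words.} For a finite word $w$ of length $n$, put
\[
 U=p_n(F,G),\qquad V=p_{n-1}(F,G),\qquad m=D_n .
\]
By (\ref{data}), $U-\pi_n$ and $V-\pi_{n-1}$ are divisible by $\mu$. If
$U=\pi_n$, put $\rho(w)=\infty$. Otherwise $\deg_r(U-\pi_n)$ increases
strictly from $-\infty$ to $\infty$ with $r$. We then let $\rho(w)$ be
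the unique $r$ at which it equals $m$; this number is rational. Call $w$
{\it admissible} if
\[
 \rho(w)+1>D_{n-1}+D_n .
\]
The empty word is admissible, because $\deg_0(F-\lambda)\le-1$.

{\it Leading forms.} Let $w$ be admissible with $\rho=\rho(w)$ finite.
Take $r<\rho$ with $r+1>D_{n-1}+D_n$. Then $U^{[r]}=c_n\lambda^m$, and
$\{U,V\}=1$ gives $\deg_rV\ge r+1-m>D_{n-1}$. So $V^{[r]}$ is divisible
by $\mu$, and $\{U^{[r]},V^{[r]}\}\ne0$. This forces $\deg_rV=r+1-m$.

Let $r$ tend to $\rho$, and put $\nu=\rho+1-m>D_{n-1}$. We obtain
\[
 U^{[\rho]}=\lambda^m\varphi(z),\qquad V^{[\rho]}=\lambda^\nu\psi(z),
 \qquad \varphi(0)=c_n,\qquad\psi(0)=0,
\]
with $a=\deg\varphi\ge1$ and $b=\deg\psi\ge1$. By (\ref{wr}), equation
(\ref{ode}) holds. Its top coefficient shows that
\begin{equation}\label{ratio}
 mb=\nu a,
\end{equation}
and the same relation holds for any two nonconstant solutions of
(\ref{ode}). By Lemma \ref{l:AM} there are two cases.

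{\it Case 1: $a=\kappa b$ with an integer $\kappa\ge1$.} Then
$m=\kappa\nu$. Choose $\theta\ne0$ such that
$\tilde\varphi=\varphi-\theta\psi^\kappa$ has degree less than $a$. The
pair $(\tilde\varphi,\psi)$ again satisfies (\ref{ode}). By
(\ref{ratio}), $\tilde\varphi$ must be constant, so
$\tilde\varphi=c_n$. Hence
\begin{equation}\label{c1}
 (U-\theta V^\kappa)^{[\rho]}=c_n\lambda^m,
\end{equation}
and (\ref{ode}) gives $\psi=z/(c_nm)$.

If $n=0$, this says that $F^{[\rho]}=\lambda+\theta\mu^\kappa$, contrary
to (\ref{data}). So $n\ge1$, and $\kappa=m/\nu<D_n/D_{n-1}=d_n$. Replace
the last letter $h_n(z)$ by $h_n(z)-\theta z^\kappa$. This keeps all
degrees and replaces $U$ by $U-\theta V^\kappa$. By (\ref{c1}), the new
word has a larger value of $\rho$, so it is admissible. Since
$\rho=m-1+m/\kappa$ with $1\le\kappa<d_n$, this case can occur at most
$d_n-1$ times in a row.

{\it Case 2: $b=\kappa a$ with an integer $\kappa\ge2$.} Then
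$\nu=\kappa m$. Choose $\theta\ne0$ such that
$\psi-\theta\varphi^\kappa$ has degree less than $b$. As in Case 1, it
is constant, and it equals $-\theta c_n^\kappa$. Append the letter
$h_{n+1}(z)=\theta z^\kappa$. Then $D_{n+1}=\nu$, and
\[
 p_{n+1}(F,G)^{[\rho]}=(\theta U^\kappa-V)^{[\rho]}
 =\theta c_n^\kappa\lambda^{D_{n+1}} .
\]
So the new word $w'$ satisfies $\rho(w')+1>\rho+1=D_n+D_{n+1}$. It is
admissible.

{\it Conclusion.} Start from the empty word and repeat these steps. If
we reach a word with $\rho=\infty$, then $p_n(F,G)=\pi_n(\lambda)$. This
is (\ref{L0}), so the solution is attached to that finite word.

Otherwise Case 2 occurs infinitely often. A letter never changes after
the next one has been appended, so we obtain an infinite word. At the
moment when $h_{n+1}$ is appended, $\rho=D_n+D_{n+1}-1$ and
$\deg_\rho(U-\pi_n)=D_n$. Since $U-\pi_n$ is divisible by $\mu$, it
follows that
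\[
 \deg_0(U-\pi_n)\le D_n-\rho=1-D_{n+1}.
\]
Hence $p_n(p,x)-\pi_n(\cL_0)=O(p^{\,1-D_{n+1}})$, and
$\cL_0-\cL_0^{(n)}=O(p^{\,2-D_n-D_{n+1}})$. Therefore $\cL_0$ is the
limit attached to the infinite word.\hfill$\Box$

\subsection{The separation hypothesis}

We have not been able to decide whether separation is automatic. The
next result shows that the question is at least as hard as the Jacobian
conjecture in two variables.

\begin{theorem}\label{t:JC}
Suppose that all entire twistor data are separating. Then every
polynomial map $(f,g):\C^2\to\C^2$ with Jacobian 1 is an automorphism.
\end{theorem}

\begin{pf}
We build twistor data from $(f,g)$. Let $(\xi,\eta)$ be the source
coordinates, and let $c$ be an indeterminate. The function $f$ is
nonconstant on each component of the curve $g=c$, so it has a pole at
some place at infinity. Replacing $(\xi,\eta)$ by $(\eta,-\xi)$ if
necessary, we may assume that $\xi$ has a pole there. The place is given
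by a series $\eta=y(\xi,c)$ in $\xi^{-1/e}$ whose coefficients are
algebraic in $c$. Along it,
\[
 f(\xi,y)=a(c)\xi^m+\cdots,\qquad m>0 .
\]
Choose $c_0\in\C$ at which all the countably many coefficients are
holomorphic and $a=a(c_0)\ne0$.

The Jacobian condition reads $\rd_cy=\rd_\xi\bigl(f(\xi,y)\bigr)$. Put
$w=\eta-y(\xi,c_0)=\xi^{m-1}z$. Along the place, $z$ is an element of
$\C[[c-c_0,\xi^{-1/e}]]$ that is divisible by $c-c_0$ and has linear
term $ma(c-c_0)$. Inverting this relation shows that $\xi^{-m}f$ and
$g-c_0$ lie in $\C[[z,\xi^{-1/e}]]$. So, for the weights $\deg\xi=1$ and
$\deg w=m-1$, the leading forms of $f$ and $g-c_0$ are $\xi^m\varphi(z)$
and $\psi(z)$. Here $\varphi,\psi$ are polynomials with $\varphi(0)=a$
and $\psi(0)=0$. By (\ref{wr}), $m\varphi\psi'=1$. Thus the leading
forms are the monomials $a\xi^m$ and $w\xi^{1-m}/(am)$. They remain the
leading forms when $\deg w$ is increased slightly.

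Make the canonical substitution $\xi=s^{e'}$, $w=w'/(e's^{e'-1})$, where
$e'$ is a large multiple of $e$. Then $k=e'm\ge2$ is an integer. The
weights $\deg s=1$, $\deg w'=k$ correspond to $\deg w=m-1+1/e'$. For
them the leading forms are $as^k$ and $w's^{1-k}/(ak)$. Lemma
\ref{l:tri}, with $N=k+1$, gives Laurent series $s(\lambda)=\lambda+O(1)$
and $w_0(\lambda)=O(\lambda^k)$ at which $f=a\lambda^k$ and
$g-c_0=\lambda$. Make the further canonical substitution
\[
 s=s(\lambda),\qquad w'=w_0(\lambda)+\mu/s'(\lambda),
\]
and put $F=g-c_0$ and $G=aF^k-f$. Then $\{F,G\}=1$,
$F(\lambda,0)=\lambda$ and $G(\lambda,0)=0$. Also $\deg_kF\le1$, which
gives $F=\lambda+O(\lambda^{-1})$. So $(F,G)$ are twistor data, and they
are polynomials in $\mu$.

By the hypothesis and Theorem \ref{t:class}, these data come from a
word. By (\ref{deg}), every $D_j$ is at most the degree of $G$ in $\mu$,
so the word is finite. Then $p_\ell(F,G)=\pi_\ell(\lambda)$ does not
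depend on $\mu$. Hence $(f,g)$, followed by an automorphism, is a
polynomial map with Jacobian 1 whose first component depends only on
$\xi$. Such a map is triangular and invertible.
\end{pf}

\section{Dispersionless Toda Hierarchy}

\subsection{Lax formalism}

We follow the conventions of \cite{GT,TT}. The bracket is
$\{f,g\}=P(f_Pg_q-f_qg_P)$. The Lax functions are $\cL=P+O(1)$ at
$P=\infty$ and $\bar\cL=\bar u_1P+O(P^2)$ at $P=0$. Their conjugate
functions are
\[
 \cM=\sum_{n\ge1}nt_n\cL^n+q+\sum_{n\ge1}v_n\cL^{-n},\qquad
 \bar\cM=-\sum_{n\ge1}n\bar t_n\bar\cL^{-n}+q+\sum_{n\ge1}\bar v_n\bar\cL^n,
\]
with $\{\cL,\cM\}=\cL$ and $\{\bar\cL,\bar\cM\}=\bar\cL$. All four
series satisfy
\begin{equation}\label{tlax}
 \frac{\rd f}{\rd t_n}=\{\cB_n,f\},\qquad
 \frac{\rd f}{\rd\bar t_n}=\{\bar\cB_n,f\},
\end{equation}
where $\cB_n=(\cL^n)_{\ge0}$ and $\bar\cB_n=(\bar\cL^{-n})_{\le-1}$.

Fix $q_0\ne0$. At level $N$, the times with index above $N$ vanish and
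the coefficients lie in
$\cO=\C[[q-q_0,t_1,\ldots,t_N,\bar t_1,\ldots,\bar t_N]]$. As in the KP
case, initial values of this form at $t=\bar t=0$ that satisfy the two
bracket relations extend to a unique formal solution \cite{TT}. Put
\[
 \lambda=\cL,\quad\mu=\cM/\cL,\qquad
 \bar\lambda=\bar\cL^{-1},\quad\bar\mu=\bar\cL\bar\cM .
\]
The bracket relations become $\{\lambda,\mu\}=1$ and
$\{\bar\lambda,\bar\mu\}=-1$.

\subsection{Solutions attached to pairs of words}

Take two words. Let $(\cL_0,\cM_0)$ and $(\tilde\cL_0,\tilde\cM_0)$ be
their initial KP series, and let $(F,G)$ and $(\tilde F,\tilde G)$ be
their twistor data. At $t=\bar t=0$ prescribe
\begin{equation}\label{tinit}
 (\lambda,\mu)=(\cL_0,\cM_0)(P,q/P),\qquad
 (\bar\lambda,\bar\mu)=(\tilde\cL_0,\tilde\cM_0)(q/P,P).
\end{equation}
These series have the required form. They satisfy the bracket relations
because $\{P,q/P\}=1$.

\begin{theorem}\label{t:toda}
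The solution with initial values {\rm(\ref{tinit})} has the following
properties.
\begin{enumerate}
\item[(a)] At every level,
\[
 X:=F(\lambda,\mu)=\tilde G(\bar\lambda,\bar\mu),\qquad
 Y:=G(\lambda,\mu)=\tilde F(\bar\lambda,\bar\mu)
\]
are Laurent polynomials in $P$. They satisfy {\rm(\ref{tlax})} and
$\{X,Y\}=1$.
\item[(b)] At every level, all coefficients of
$\cL,\bar\cL,\cM,\bar\cM,X,Y$ are algebraic functions of $(q,t,\bar t)$.
\item[(c)] If the first word is infinite, the solution is not a
finite-component reduction.
\end{enumerate}
\end{theorem}

\begin{pf}
(a) The twistor data are entire, so $F(\lambda,\mu)\in\cO((P^{-1}))$ and
$\tilde G(\bar\lambda,\bar\mu)\in\cO((P))$. Both solve (\ref{tlax}) with
initial value $P$. Their Taylor coefficients in $(t,\bar t)$ are
therefore the same Laurent polynomials. The first series has exponents
bounded above and the second has exponents bounded below. So they are
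one Laurent polynomial. The same holds for $Y$, with initial value
$q/P$.

(b) Let $K$ be the field generated over $\C(q,t,\bar t)$ by the $v_n$,
the $\bar v_n$ and the coefficients of $\lambda$ and $\bar\lambda$. It
contains the coefficients of $X$ and $Y$. In characteristic zero it
suffices to show that every derivation $\delta$ of $K$ over
$\C(q,t,\bar t)$ vanishes. Let $\delta$ act on coefficients. The chain
rule at the two ends gives
\[
 X_P\,\delta Y-Y_P\,\delta X
 =\lambda_P\sum_{n\ge1}\delta v_n\,\lambda^{-n-1}
 =-\bar\lambda_P\sum_{n\ge1}\delta\bar v_n\,\bar\lambda^{-n-1}.
\]
This Laurent polynomial is $O(P^{-2})$ at infinity and $O(1)$ at zero,
so it vanishes. Thus $\delta v_n=\delta\bar v_n=0$.

It follows that $(\delta X,\delta Y)=w\,(X_P,Y_P)$, where
$w=\delta\lambda/\lambda_P=O(1)$ at infinity and
$w=\delta\bar\lambda/\bar\lambda_P=O(P)$ at zero. Since $\{X,Y\}=1$,
both expressions equal the Laurent polynomial
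$P(Y_q\,\delta X-X_q\,\delta Y)$. Hence $w=0$, and $\delta=0$.

(c) We work at $t=\bar t=0$ and $q=q_0$. Put $s=\cL_q/(P\cL_P)$. By
(\ref{tlax}),
\[
 \frac1{P\cL_P}\frac{\rd\cL}{\rd t_k}=s\,P\rd_P\cB_k-\rd_q\cB_k .
\]
If the solution were a finite-component reduction, the series
$\rd\cL/\rd t_k$ would be linearly dependent. The polynomials
$P\rd_P\cB_k$ are linearly independent, so $s$ would be rational.

By (\ref{tinit}), $s=\hat\sigma/(P^2-q_0\hat\sigma)$, where a hat
denotes evaluation at $(p,x)=(P,q_0/P)$. So we would have
$\hat\sigma=R/T$ with polynomials $R,T$. By (\ref{sum}), the Laurent
polynomial
\[
 R\hat A_n-T\hat C_n=T(\hat A_n\hat\sigma-\hat C_n)
\]
is nonzero and has top exponent $\deg T+1-D_{n+1}$. All its exponents
are at least $-D_n$, because $A_n$ and $C_n$ have total degree less than
$D_n$. This is impossible for large $n$, since $D_{n+1}\ge2D_n$.
\end{pf}

Thus the twistor lines of these solutions are algebraic maps from $\C^*$
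to one fixed plane $\C^2$. The twistor surfaces, which are the level
sets of $(X,Y)$, are algebraic at every level.

\section{Concluding Remarks}

For a periodic word, $(p_n/c_n)^{1/D_n}$ converges near infinity to the
B\"ottcher function $\phi$ of a composition of H\'enon maps, and $\cL_0$
is defined by $\phi(\cL_0,0)=\phi(p,x)$. Hubbard and Oberste-Vorth
\cite{HO} cover the escaping set of a H\'enon map by the product of $\C$
with the exterior of a disc. Our entire twistor data are a formal
counterpart of that covering. For a general word we do not claim that
$\cL$ converges in $p$, and none of the proofs needs it.

At a fixed level $N$, the curves (\ref{UV}) are, up to translation of
$p$, those of a string solution of type $(m,N-m)$ with $m=D_n$. We do
not claim that a single truncation is new modulo the symmetries of the
truncated hierarchy described in \cite{MM}. The new phenomenon belongs
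to the whole hierarchy: $m$ tends to infinity with $N$ while the twistor
space stays fixed.

This bears on the Frobenius structures discussed at the end of
\cite{GT}. A finite word gives a polynomial reduction, which is governed
by the Frobenius manifold of type $A_{D_\ell-1}$ \cite{Du}. An infinite
word gives a limit of such solutions of unbounded rank. The limit keeps
the algebraic twistor space, but by Theorem \ref{t:rank} it belongs to
no finite-component reduction.

Three questions remain open here. The first is whether entire twistor
data must be separating (compare Theorem \ref{t:JC}). The second is to
classify the solutions with rational rather than polynomial twistor
lines. The third is to prove a converse of Theorem \ref{t:toda}.

\end{document}
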